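\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ds}{\mathbb{D}^*}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\Large Necessary and sufficient conditions in Nitsche's theorem\\[2mm]
for the Gaussian curvature equation}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{13cm}
{\bf Abstract.} Kraus and Roth extended Nitsche's description of the isolated
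singularities of Liouville's equation to $\Delta u=-\kappa(z)e^{2u}$ with
$\kappa$ H\"older continuous and $\kappa(0)<0$. We determine all bounded
negative functions $\kappa$, continuous off the singularity, for which every
singularity is a cone or a cusp. For each regularity statement of their theorem
we give a necessary and sufficient condition on $\kappa$. For H\"older
continuous curvature we obtain the expansion at a cusp with an optimal
remainder. The main tool is a version of Ahlfors' lemma in terms of weighted
Bergman spaces.
\end{minipage}
\end{center}

\section{Introduction}

Nitsche \cite{Nit} classified the isolated singularities of the solutions of
$\Delta u=4e^{2u}$. Kraus and Roth \cite{KR1} carried his results over to the
Gaussian curvature equation
\begin{equation}\label{pde}
\Delta u=-\kappa(z)\,e^{2u}
\end{equation}
on the punctured unit disk $\Ds=\D\setminus\{0\}$. Throughout we write
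$$t=\log(1/|z|),\qquad M_u(r)=\max_{|z|=r}u(z),\qquad
\alpha=\lim_{r\to0}\frac{M_u(r)}{\log(1/r)} .$$
The number $\alpha$ is the \emph{order} of $u$. For subharmonic $u$ it exists
in $(-\infty,+\infty]$. The main theorem of \cite{KR1} assumes that $\kappa$ is
locally H\"older continuous in $\D$ with $\kappa(0)<0$. It asserts that
$\alpha\le1$ and
\begin{alignat}{2}
u(z)&=-\alpha\log|z|+v(z) &\qquad&\text{if }\alpha<1,\label{cone}\\
u(z)&=-\log|z|-\log\log(1/|z|)+w(z) &&\text{if }\alpha=1,\label{cusp}
\end{alignat}
where $v$ and $w$ are continuous at $0$ and their derivatives behave as follows.
\begin{equation}\label{table}
\begin{array}{ll|ll}
\multicolumn{2}{c|}{\text{first derivatives}}&
\multicolumn{2}{c}{\text{second derivatives}}\\ \hline
\alpha<1/2:&\text{continuous at }0&\alpha\le0:&\text{continuous at }0\\
1/2\le\alpha<1:&O(|z|^{1-2\alpha})&0<\alpha<1:&O(|z|^{-2\alpha})\\
\alpha=1:&O(|z|^{-1}t^{-2})&\alpha=1:&O(|z|^{-2}t^{-2})
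\end{array}
\end{equation}
Our aim is to find out exactly for which $\kappa$ each of these assertions is
true. With $\sigma$ denoting area measure, put
$$N(t)=\frac1{2\pi}\iint_{e^{-t}<|\xi|<1}\frac{-\kappa(\xi)}{|\xi|^2}\,d\sigma_\xi ,$$
so that $N(t)/t$ is the logarithmic mean of $-\kappa$.

\begin{theorem}\label{T1}
Let $\kappa:\Ds\to(-\infty,0)$ be bounded and continuous. The following are
equivalent.
\begin{itemize}
\item[(i)] Every solution of \eqref{pde} in $\Ds$ has order $\alpha\le1$ and is
of the form \eqref{cone} or \eqref{cusp}, with $v$ continuous at $0$ and $w$
bounded near $0$.
\item[(ii)] The curvature satisfies
\begin{gather}
\iint_{\D}|\kappa(z)F(1/z)|\,d\sigma_z=\infty\quad
\text{for every transcendental entire function }F,\tag{C1}\label{C1}\\
\liminf_{t\to\infty}N(t)/t>0.\tag{C2}\label{C2}
\end{gather}
\end{itemize}
Condition \eqref{C1} alone holds if and only if every solution has finite
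order. The implication {\rm(ii)}$\Rightarrow${\rm(i)} remains true for
$\kappa\le0$.
\end{theorem}

Some comments are in order. First, statement (i) was known for
$-a\le\kappa\le-A<0$, by work of Heins \cite{Hei}, McOwen \cite{McO} and Kraus
and Roth \cite{KR1}. Their arguments compare $u$ with metrics of constant
negative curvature. No such comparison is available once $\kappa$ comes
arbitrarily close to zero. Conditions \eqref{C1} and \eqref{C2} are independent
of each other, and they allow $\kappa$ to vanish along curves through the origin
(see \S\ref{S21}).

Second, the corresponding problem at infinity has been studied by Cheng and Ni
\cite{CN} for curvature comparable to a power of $|z|$. Cheng and Lin \cite{CL}
and Chen, Ye and Zhou \cite{CYZ} work with a critical exponent that reappears in
Proposition \ref{Pcrit}. Kraus \cite{Kra} related the curvature equation to
Bergman spaces when $-\kappa$ is the squared modulus of a holomorphic function.
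Condition \eqref{C1} is a relation of this kind for general $\kappa$. It turns
the existence of solutions of infinite order into a linear problem, of the type
treated by the $\log\log$ theorems of Levinson and Domar \cite{Dom}.

We turn to the remainder functions. Here the sign of $\kappa$ plays no role, so
the next result also applies to the conical singularities of nonnegative
curvature classified in \cite{KR2,YY}. For second derivatives we need
$$B_\kappa(z)=\pv\iint_{|\xi-z|<|z|/2}\frac{\kappa(\xi)}{(\xi-z)^2}\,d\sigma_\xi,
\qquad
T_\kappa(z)=\pv\iint_{\D}\frac{\kappa(\xi)}{(\xi-z)^2}\,d\sigma_\xi .$$
These principal values exist for $0<|z|<1/2$ whenever \eqref{pde} has a
$C^2$ solution (\S\ref{S34}).

\begin{theorem}\label{T2}
Let $\kappa:\Ds\to\R$ be bounded and continuous. Let $u$ be a solution of
\eqref{pde} of the form \eqref{cone} or \eqref{cusp}, with $v$ or $w$ bounded
near $0$. Then the following hold as $z\to0$.
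\begin{itemize}
\item[(a)] For $\alpha=1$, $w$ has a limit if and only if $N(t)/t$ tends to
some $b>0$. In that case $w(0)=-\frac12\log b$.
\item[(b)] For $\alpha=1$ and $0<\beta\le1$, $w_z=O(|z|^{-1}t^{-1-\beta})$ if
and only if $N(t)=bt+O(t^{1-\beta})$ for some $b>0$.
\item[(c)] For $\alpha=1/2$, $v_z=O(1)$ if and only if
$\displaystyle\iint_{|z|<|\xi|<1}\frac{\kappa(\xi)}{\xi|\xi|}\,d\sigma_\xi=O(1)$.
\end{itemize}
Suppose in addition that $u\in C^2(\Ds)$.
\begin{itemize}
\item[(d)] For $\alpha=1$, $w_{zz}=O(|z|^{-2}t^{-2})$ if and only if
$B_\kappa=O(1)$ and $N(t)=bt+O(1)$ for some $b>0$.
\item[(e)] For $0<\alpha<1$, $v_{zz}=O(|z|^{-2\alpha})$ if and only if
$B_\kappa=O(1)$. For $\alpha<0$, $v_{zz}$ has a limit if and only if
$|z|^{-2\alpha}B_\kappa$ has one. For $\alpha=0$, $v_{zz}$ has a limit if and
only if $T_\kappa$ has one, and $v_{z\bar z}$ has a limit if and only if
$\kappa$ has one.
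\end{itemize}
The continuity of $v$ and the remaining assertions of \eqref{table} hold without
any further condition.
\end{theorem}

In \cite{KR1} the continuity of $w$ is derived from the continuity of $\kappa$
at $0$. The a priori estimate behind the case $\beta=1$ of (b) is proved there
for $\kappa(z)-\kappa(0)=O(t^{-2})$. By Theorem \ref{T2}, only the circular
means of $\kappa$ matter for these two statements, and $\kappa$ need not have a
limit.

Under the original hypothesis of \cite{KR1}, the remainder $w$ can be identified
up to a power of $|z|$.

\begin{theorem}\label{T3}
Let $\kappa$ be H\"older continuous in $\D$ with exponent $0<\gamma<1$, let
$\kappa(0)<0$, and let $u$ be a solution of \eqref{pde} of order $1$. Then there
is $R>0$ such that
$$u(z)=\log\frac1{\sqrt{-\kappa(0)}\,|z|\log(R/|z|)}+\varphi(z),\qquad
|\nabla^j\varphi(z)|=O\big(|z|^{\gamma-j}t^{-2}\big)\quad(j=0,1,2).$$
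For no $\gamma$ can $O$ be replaced by $o$.
\end{theorem}

In particular,
$$\lim_{z\to0}z\,t^2w_z=-\lim_{z\to0}z^2t^2w_{zz}
=\lim_{z\to0}|z|^2t^3w_{z\bar z}=-\tfrac12\log R .$$
So the bounds for $\alpha=1$ in \eqref{table}, and the improved bound
$w_{z\bar z}=O(|z|^{-2}t^{-3})$ of Zhang \cite{Zha}, become exact limits. (Zhang
also estimates higher derivatives for smoother $\kappa$. For expansions of
K\"ahler--Einstein cusps with smooth data see \cite{RZ}.)

We give two geometric applications. The first sharpens part (a) of the local
Yau--Ahlfors--Schwarz lemma of \cite{KR1}.

\begin{corollary}\label{Cor}
\begin{itemize}
\item[(a)] Let $\lambda(z)|dz|$ be a conformal metric on $\Ds$ which is complete
at $0$ and whose curvature is bounded, continuous, nonpositive and satisfies
\eqref{C1} and \eqref{C2}. Then $\lambda$ is asymptotic at $0$ to the
Poincar\'e density $1/(2|z|t)$ if and only if $N(t)/t\to4$.
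\item[(b)] Let $\kappa\le0$, $\kappa\not\equiv0$, be real analytic near
$\overline\D$. Let its first nonzero Taylor term at $0$ have degree $2n$ and
mean $-b$ on the unit circle. Then every solution of \eqref{pde} has order
$\alpha\le n+1$. If $\alpha<n+1$, then $u+\alpha\log|z|$ is continuous at $0$.
Otherwise $u=-(n+1)\log|z|-\log t-\frac12\log b+O(1/t)$.
\end{itemize}
\end{corollary}

Section \ref{S2} contains examples and the Bergman space version of Ahlfors'
lemma. Theorem \ref{T1} is proved in \S\ref{S31}--\S\ref{S32}, Theorem \ref{T2}
in \S\ref{S33}--\S\ref{S34}, and Theorem \ref{T3} and Corollary \ref{Cor} in
\S\ref{S35}. The potential theory we use is collected in an appendix.

\section{Preliminaries}\label{S2}

We write $k=-\kappa$. The open disk of radius $r$ about $z$ is $K_r(z)$, and
$K_r=K_r(0)$. The mean of a function $U$ over the circle $|z|=e^{-t}$ is
$\av U(t)$; thus $N'=\av k$. The letter $C$ denotes constants that may change
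from line to line.

\subsection{Solutions, subsolutions and examples}\label{S21}

A \emph{solution} (\emph{subsolution}) of \eqref{pde} is a continuous function
with $\Delta u=ke^{2u}$ ($\Delta u\ge ke^{2u}$) in the sense of distributions.
Solutions are of class $C^1$, and of class $C^2$ where $\kappa$ is locally
H\"older continuous. They correspond to the conformal metrics $e^u|dz|$ of
curvature $\kappa$. The following lemma is standard.

\begin{lemma}\label{Lex}
If $k$ is continuous and positive in $\Ds$, then every subsolution $u_0$ in
$\Ds$ lies below a solution in $\Ds$.
\end{lemma}

\begin{proof}
For $n\ge3$ let $u_n$ solve the Dirichlet problem on $1/n<|z|<1-1/n$ with
boundary values $u_0$; it is obtained by monotone iteration between $u_0$ and a
large constant. By the comparison principle, $u_0\le u_n\le u_{n+1}$. On a disk
$K_r(a)$ in the annulus on which $k\ge c>0$, Ahlfors' comparison \cite{Ahl}
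gives $e^{u_n(z)}\le2rc^{-1/2}(r^2-|z-a|^2)^{-1}$. So $(u_n)$ is locally
bounded, and by interior estimates it converges locally uniformly to a solution.
\end{proof}

\begin{remark}\label{Rlog}
Condition \eqref{C1} holds as soon as
\begin{equation}\label{logc}
\iint_{r<|z|<3r}\log^+\frac1{|\kappa|}\,d\sigma\le Cr^2\log\frac1r
\end{equation}
for some sequence $r\to0$. Indeed, let $f(z)=F(1/z)$ with $\kappa f\in L^1(\D)$,
and let $|z|=2r$. Average $\log|f|=\log|\kappa f|+\log(1/|\kappa|)$ over
$K_r(z)$. The submean inequality and Jensen's inequality give
$\log|f(z)|\le C\log(1/r)$. By Cauchy's estimates, $F$ is a polynomial.
\end{remark}

\begin{example}
\begin{itemize}
\item[(a)] The function $\kappa=-1/(1+|e^{1/z}|)$ satisfies \eqref{C2} but not
\eqref{C1}. The function $\kappa=-|z|$ satisfies \eqref{C1} but not \eqref{C2}.
The function $\kappa=-\cos^2(\arg z)$ satisfies both.
\item[(b)] Let $\kappa=-(2+\sin t)(2+\cos(2\arg z))$. Then $N(t)=4t+O(1)$, the
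integral in Theorem \ref{T2}(c) vanishes, and $B_\kappa$ is bounded because
$|\nabla\kappa|\le C/|z|$. So for $\alpha\ne0$ all conclusions of the theorem of
Kraus and Roth hold, although $\kappa$ has no limit along any ray.
\item[(c)] For $\kappa=-1-(1+t)^{-\delta}$, $\delta>0$, the bound
$w_z=O(|z|^{-1}t^{-2})$ holds exactly when $\delta>1$.
\end{itemize}
\end{example}

\subsection{Ahlfors' lemma and weighted Bergman spaces}

The next theorem bounds a subsolution without any quantitative lower bound on
$k$.

\begin{theorem}\label{TB}
There are absolute constants $c,C>0$ with the following property. Let
$D\subseteq\D$ be a domain, $k:D\to(0,1]$ continuous, and $u$ a subsolution of
$\Delta u=ke^{2u}$ in $D$. For every $z_0\in D$ there is a holomorphic function
$f$ on $D$ with
$$\iint_Dk|f|\,d\sigma\le C\qquad\text{and}\qquad|f(z_0)|\ge e^{c\,u(z_0)} .$$
\end{theorem}

The proof uses the familiar duality between subharmonic functions and Jensen
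measures (see \cite{CR}). It also uses the Ohsawa--Takegoshi theorem \cite{OT},
in the way introduced by Demailly \cite{Dem}. We need the following case.
\begin{quote}
(OT) There is an absolute constant $C$ such that, for every domain
$G\subseteq\D$, every real-valued subharmonic $\psi$ on $G$ and every $z_0\in G$,
some holomorphic $f$ on $G$ satisfies $f(z_0)=e^{\psi(z_0)/2}$ and
$\iint_G|f|^2e^{-\psi}d\sigma\le C$.
\end{quote}
We shall twice apply Young's inequality
\begin{equation}\label{young}
xs\le s\log s+e^x\qquad(x\in\R,\ s\ge0).
\end{equation}
The link with the nonlinear equation is the following estimate for the potential
of a Jensen measure.

\begin{lemma}\label{Lent}
Let $z_0\in\D$, and let $\omega$ be a smooth probability density with compact
support in $\D$. Suppose that
\begin{equation}\label{g}
g(z)=\frac1{2\pi}\iint\log\frac{|z-\xi|}{|z-z_0|}\,\omega(\xi)\,d\sigma_\xi
\end{equation}
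is nonnegative on $\C$ and has compact support in $\D$. Then, with an absolute
constant $C_0$,
$$\iint\omega\log^+\frac1g\,d\sigma\le C_0(1+I),\qquad\text{where }
I=\iint\omega\log^+\omega\,d\sigma .$$
\end{lemma}

\begin{proof}
We have $\Delta g=\omega-\delta_{z_0}$. Let $\nu=\omega\,d\sigma+\delta_{z_0}$
and $\mathcal M(z)=\sup_{r>0}r^{-2}\nu(K_r(z))$. We first show that
\begin{equation}\label{glaeser}
|\nabla g(z)|^2\le4g(z)\,\mathcal M(z)\qquad(z\ne z_0).
\end{equation}
This is a pointwise interpolation inequality of the kind studied in \cite{MS}.

Fix $z$ and $r\ne|z-z_0|$. On $K_r(z)$ write $g$ as the sum of a Green potential
and the harmonic function $H$ with the boundary values of $g$. Then $H\ge0$, so
$|\nabla H(z)|\le2H(z)/r$. Moreover,
$$H(z)\le g(z)+\frac1{2\pi}\int_0^r\nu(K_s(z))\frac{ds}s
\le g(z)+\frac{r^2\mathcal M(z)}{4\pi}.$$
The gradient of the Green potential at the centre $z$ has length at most
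$$\frac1{2\pi}\int_{K_r(z)}\frac{d\nu(\xi)}{|\xi-z|}
=\frac1{2\pi}\Big(\frac{\nu(K_r(z))}r+\int_0^r\nu(K_s(z))\frac{ds}{s^2}\Big)
\le\frac{r\mathcal M(z)}\pi .$$
Hence $|\nabla g(z)|\le2g(z)/r+r\mathcal M(z)/2$. Taking the infimum over $r$
gives \eqref{glaeser}.

Let $G=\{z\in\D:g(z)<1\}$ and $0<\delta<1$. The Lipschitz function
$\log^+(1/(g+\delta))$ vanishes near $z_0$, and $\nabla g$ has compact support.
Integration by parts and \eqref{glaeser} yield
$$\iint\omega\log^+\frac1{g+\delta}\,d\sigma
=\iint\Delta g\,\log^+\frac1{g+\delta}\,d\sigma
\le\iint_G\frac{|\nabla g|^2}{g+\delta}\,d\sigma\le4\iint_G\mathcal M\,d\sigma .$$
Now $\mathcal M(z)\le\pi\omega^*(z)+|z-z_0|^{-2}$, where $\omega^*$ is the
Hardy--Littlewood maximal function. The classical $L\log L$ inequality
\cite[Chapter I]{Ste} states that $\iint_\D\omega^*d\sigma\le C(1+I)$.

For the other term, apply \eqref{young} with $x=\log(1/|z-\xi|)$ and
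$s=\omega(\xi)$, and integrate over $\xi\in\D$. This gives
$2\pi g(z)\ge\log(1/|z-z_0|)-I-2\pi$. Therefore $|z-z_0|\ge e^{-I-4\pi}$ on $G$,
and $\iint_G|z-z_0|^{-2}d\sigma\le C(1+I)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Let $G\ni z_0$ be a domain whose closure $X$ is a compact subset of $D$. Let
$\mathcal S$ be the cone of functions in $C(X)$ that are subharmonic in $G$, and
put
$$\Lambda=\sup\Big\{h(z_0):h\in\mathcal S,\ \iint_Xke^h\,d\sigma\le1\Big\}.$$
This number is finite, by the submean inequality and because $\min_Xk>0$. The
main task is to bound $u(z_0)$ in terms of $\Lambda$.

\smallskip
(i) \emph{A Jensen measure.} The set
$\{\phi\in C(X):\Lambda+\log\iint_Xke^\phi d\sigma<0\}$ is open and convex. It
does not meet the convex cone $\{h\in\mathcal S:h(z_0)\ge0\}$. By the
Hahn--Banach theorem, some real measure $\tau$ on $X$ is negative on the first
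set and nonnegative on the second. The first set is stable under subtraction of
nonnegative functions, so $\tau\ge0$, and we may assume $\tau(X)=1$. Adding
constants to $h$ and $\phi$, we obtain
\begin{equation}\label{dual}
h(z_0)\le\int h\,d\tau\quad(h\in\mathcal S),\qquad
\int\phi\,d\tau\le\Lambda+\log\iint_Xke^\phi d\sigma\quad(\phi\in C(X)).
\end{equation}
Let $L(z)=\int\log|z-\xi|\,d\tau(\xi)$. The test functions
$h=\max\{\log|z-\cdot|,-n\}$ show that $L(z)\ge\log|z-z_0|$ for all $z\in\C$.
For $z\notin X$ we may also use $h=-\log|z-\cdot|$, so equality holds off $X$.

\smallskip
(ii) \emph{Smoothing.} Choose $\varepsilon>0$ so small that the closed
$\varepsilon$-neighbourhood $X'$ of $X$ lies in $D$, and that
$k(z)\le2k(z')$ whenever $z\in X$ and $|z-z'|\le\varepsilon$. Let $\chi$ be a
radial mollifier supported in $K_\varepsilon$, and let $\omega=\tau*\chi$. The
logarithmic potential of $\omega$ is $L*\chi$. It is at least $L$, and it equals
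$L$ off $X'$. So the function $g$ in \eqref{g} is nonnegative and vanishes off
$X'$.

For $\delta>0$ let $\phi=\log((\omega+\delta)/k)$. By \eqref{dual} and Jensen's
inequality,
$$\iint\omega\phi\,d\sigma=\int\phi*\chi\,d\tau
\le\Lambda+\log\iint_Xk\,(e^\phi*\chi)\,d\sigma
\le\Lambda+\log\Big(2\iint_{X'}(\omega+\delta)\,d\sigma\Big).$$
Let $\delta\to0$. Since $k\le1$ and $s\log s\ge-1/e$, we get
\begin{equation}\label{ent}
\iint\omega\log\frac\omega k\,d\sigma\le\Lambda+1,\qquad
I=\iint\omega\log^+\omega\,d\sigma\le\Lambda+3 .
\end{equation}

(iii) \emph{The estimate for $u$.} As $\Delta g=\omega-\delta_{z_0}$ and $g\ge0$
has compact support in $D$, the Poisson--Jensen formula gives
$$u(z_0)=\iint u\omega\,d\sigma-\int g\,d(\Delta u)
\le\iint\big(u\omega-gke^{2u}\big)\,d\sigma .$$
By Lemma \ref{Lent}, $\omega=0$ almost everywhere on $\{g=0\}$. Where $g>0$,
inequality \eqref{young} with $x=2u+\log(2gk)$ and $s=\omega$ shows that
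$$2u\omega-2gke^{2u}\le\omega\log\frac\omega k+\omega\log^+\frac1g .$$
Together with \eqref{ent} and Lemma \ref{Lent}, this yields
$2u(z_0)\le(1+C_0)(\Lambda+4)$. Put $c=1/(1+C_0)$. Then there is $h\in\mathcal S$
with $\iint_Xke^h d\sigma\le1$ and $h(z_0)\ge2c\,u(z_0)-5$.

\smallskip
(iv) \emph{The holomorphic function.} Apply (OT) on $G$ with
$\psi=\max\{h,0\}$. The resulting $f$ satisfies $|f(z_0)|\ge e^{cu(z_0)-5/2}$
and
$$\Big(\iint_Gk|f|\,d\sigma\Big)^2
\le\iint_G|f|^2e^{-\psi}d\sigma\iint_Gk^2e^\psi d\sigma\le C(\pi+1).$$
Finally let $G$ exhaust $D$. Since $k$ is locally bounded away from zero, the
functions $e^{5/2}f$ are locally uniformly bounded. By Montel's theorem and
Fatou's lemma, a limit of them has the required properties.
\end{proof}

\section{Main results and proofs}

\subsection{The order of a solution}\label{S31}

\begin{theorem}\label{Tord}
Let $\kappa\le0$ be bounded and continuous in $\Ds$. Then \eqref{C1} holds if
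and only if every subsolution of \eqref{pde} in $\Ds$ has finite order. If
$\kappa<0$, this is also equivalent to every solution having finite order.
\end{theorem}

\begin{proof}
Adding a constant to $u$, we may assume $k\le1$. Let $u$ be a subsolution of
infinite order. Put
$$k_1=\min\{1,k+e^{-2u}\},\qquad u_1=u+|z|^2-1 .$$
Then $k_1\ge k$, $k_1>0$, and $\Delta u_1\ge ke^{2u}+4\ge k_1e^{2u_1}$. Choose
$z_j\to0$ with $u_1(z_j)/\log(1/|z_j|)\to\infty$.

The holomorphic functions on $\Ds$ with $\iint k_1|f|\,d\sigma<\infty$ form a
Banach space on which point evaluations are continuous. By Theorem \ref{TB}, the
norms of the functionals $f\mapsto e^{-cu_1(z_j)/2}f(z_j)$ tend to infinity. By
the Banach--Steinhaus theorem, the space contains an $f$ with
$|f(z_j)|\ge e^{cu_1(z_j)/2}$ for infinitely many $j$. This $f$ has an essential
singularity at $0$. Its principal part is $F(1/z)$ with $F$ transcendental
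entire. Since $f(z)-F(1/z)$ is bounded near $0$ and $F(1/z)$ is bounded away
from $0$, the function $F$ violates \eqref{C1}.

Conversely, let $F$ violate \eqref{C1}, and put $f(z)=F(1/z)$. Then
$Q=k\sqrt{1+|f|^2}$ is integrable over $\D$. Define
$$\psi(z)=\frac1{2\pi}\iint_\D\log\frac{|z-\xi|}2\,Q(\xi)\,d\sigma_\xi\le0,
\qquad u=\tfrac14\log(1+|f|^2)+\psi .$$
The function $u$ is continuous in $\Ds$, and
$\Delta u\ge Q\ge Qe^{2\psi}=ke^{2u}$. Suppose that $u$ had finite order. Then
$\frac12\log|f|\le Ct-\psi$ near $0$. The mean of $-\psi$ over $K_{|z|/2}(z)$ is
$O(t)$, so the submean inequality gives $\log|f(z)|\le Ct$. This is impossible,
as $F$ is transcendental. Hence $u$ is a subsolution of infinite order. The last
assertion follows from Lemma \ref{Lex}.
\end{proof}

\begin{remark}
If $\kappa$ has zeros, Theorem \ref{Tord} still characterizes \eqref{C1} in
terms of subsolutions, that is, of metrics with curvature at most $\kappa$. We
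do not know whether in this case the failure of \eqref{C1} always produces a
\emph{solution} of infinite order.
\end{remark}

The next proposition uses the critical exponent of \cite{CL,CYZ}, transferred to
the origin. Its proof is an application of the Brezis--Merle argument \cite{BM}.

\begin{proposition}\label{Pcrit}
Let $\kappa\le0$ be bounded and continuous in $\Ds$, and let
$$\alpha^*=\sup\Big\{a:\iint_\D k|z|^{-2a}d\sigma<\infty\Big\}\in[1,\infty].$$
If a solution $u$ has finite order $\alpha$, then $\alpha\le\alpha^*$. If
$\alpha<\alpha^*$, then $v=u+\alpha\log|z|$ is continuous at $0$.
\end{proposition}

\begin{proof}
Let $Q=\Delta v=k|z|^{-2\alpha}e^{2v}$. By Proposition \ref{Prep}(i), $v$ is
bounded above near $0$ and $v=h+P$ on $K_\varrho$, where $h$ is harmonic and $P$
is the potential of $Q\in L^1(K_\varrho)$.

If $\alpha<\alpha^*$, choose $p>1$ with $p\alpha<\alpha^*$. Then
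$Q^p\le Ck|z|^{-2p\alpha}$ is integrable, so $P$ is continuous.

Suppose that $\alpha>\alpha^*$. Given $L>0$, choose $\varrho$ so small that
$\mu=\iint_{K_\varrho}Q\,d\sigma<2\pi/L$. Note that $\mu>0$, since $\alpha^*$ is
finite. By Jensen's inequality,
$$e^{-LP(z)}\le\frac1\mu\iint_{K_\varrho}|z-\xi|^{-L\mu/(2\pi)}Q(\xi)\,d\sigma_\xi .$$
So $e^{-Lv}$ is integrable near $0$ for every $L$. Take $\alpha^*<a<\alpha$ and
$\vartheta=a/\alpha\in(0,1)$. By H\"older's inequality,
$k|z|^{-2a}=k^{1-\vartheta}Q^\vartheta e^{-2\vartheta v}$ is integrable near $0$.
This contradicts $a>\alpha^*$.
\end{proof}

\subsection{Classification of the singularities}\label{S32}

We reduce the case $\alpha=1$ to an ordinary differential equation. Let $\kappa$
be bounded and continuous, and let $u$ be a solution. Assume either that
$\kappa\le0$ and $u$ has order $1$, or that $u$ has the form \eqref{cusp} with
$w$ bounded near $0$. Put
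$$U=u+\log|z|=w-\log t,\qquad\text{so that}\quad|z|^2\Delta U=ke^{2U}.$$
In the first case Proposition \ref{Prep}(i) applies to $U$, and in the second
case Proposition \ref{Prep}(ii) does. In both cases $ke^{2U}$ is bounded near
$0$, so \eqref{osc} gives $U-\av U=O(1)$. Define
$$y(t)=e^{-\av U(t)},\qquad\tilde k(t)=\big\langle ke^{2(U-\av U)}\big\rangle(t)
\qquad(t\ge1).$$
Formula \eqref{mean} shows that $\av U'(t)=-\int_t^\infty\av{ke^{2U}}\,ds$.
Hence $y\in C^2$ and
\begin{equation}\label{ode}
\frac{y'(t)}{y(t)}=\int_t^\infty\frac{\tilde k}{y^2}\,ds,\qquad
y'^2-yy''=\tilde k .
\end{equation}

\begin{lemma}\label{Lbd}
Let $\kappa\le0$ be bounded and continuous, and let $u$ be a solution of order
$1$. Then $w$ is bounded near $0$ if and only if \eqref{C2} holds.
\end{lemma}

\begin{proof}
We have $w=\log(t/y)+O(1)$, $\;C^{-1}N'\le\tilde k\le CN'$ and $y'\ge0$. By
\eqref{ode},
$$\Big(\frac{y'}y\Big)^2=2\int_t^\infty\frac{y'}y\,\frac{\tilde k}{y^2}\,ds
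\le C\int_t^\infty\frac{2y'}{y^3}\,ds\le\frac C{y^2}.$$
So $y'\le C$ and $y\le Ct$. Integrating the second equation in \eqref{ode} gives
$$\int_1^t\tilde k\,ds=2\int_1^ty'^2ds-y(t)y'(t)+y(1)y'(1)\le Cy(t)+C .$$
Therefore \eqref{C2} implies $y\ge t/C$, and $w$ is bounded.

Conversely, let $t/C\le y\le Ct$. For $L,T\ge1$, integrate the first equation in
\eqref{ode} over $[T,LT]$. Since $N'$ is bounded, we find
$$\log L-C\le\log\frac{y(LT)}{y(T)}
\le C\int_T^\infty\min\{s,LT\}\frac{N'(s)}{s^2}\,ds\le C\,\frac{N(LT)}T+C ,$$
with constants independent of $L$ and $T$. For a large fixed $L$ we get
$N(LT)\ge T$ for all $T\ge1$. This is \eqref{C2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\kappa\le0$ satisfy (ii). By Theorem \ref{Tord}, every solution has finite
order. By \eqref{C2}, $k|z|^{-2}$ is not integrable, so $\alpha^*=1$. Now (i)
follows from Proposition \ref{Pcrit} and Lemma \ref{Lbd}.

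Let $\kappa<0$ satisfy (i). Then \eqref{C1} holds by Theorem \ref{Tord}. With
$M=\sup k$, the function $-\log(\sqrt M\,|z|t)$ is a subsolution of order $1$.
By Lemma \ref{Lex} it lies below a solution. By (i), this solution has order $1$
and its remainder $w$ is bounded. So \eqref{C2} holds by Lemma \ref{Lbd}. The
statement about \eqref{C1} alone is part of Theorem \ref{Tord}.
\end{proof}

\subsection{Continuity and first derivatives of the remainder functions}\label{S33}

From now on $\kappa$ and $u$ are as in Theorem \ref{T2}. We begin with
$\alpha=1$. Here $ke^{2U}=O(t^{-2})$, so \eqref{osc} and \eqref{conv} give
$$|U-\av U|+|z\,\partial_z(U-\av U)|=O(t^{-2}).$$
It follows that $\tilde k=N'+O(t^{-2})$ and
\begin{equation}\label{wy}
w=\log\frac ty+O(t^{-2}),\qquad
zw_z=-\frac12\Big(\log\frac ty\Big)'+O(t^{-2})=\frac{ty'-y}{2ty}+O(t^{-2}).
\end{equation}
Also $t/C\le y\le Ct$, and then \eqref{ode} shows that $y'=O(1)$ and
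$y''=O(1/t)$. For a parameter $a>0$ put
$$\eta(t)=y(t)-at,\qquad E(t)=\int_1^t(\tilde k-a^2)\,ds=N(t)-a^2t+O(1).$$
The following lemma lets us pass from $\eta$ to $E$ and back.

\begin{lemma}\label{Lode}
For $t\ge1$,
\begin{align}
E(t)&=3a\,\eta(t)-y(t)\eta'(t)+2\int_1^t\eta'^2ds+\text{\rm const},\label{id1}\\
|\eta'(t)|&\le Ct\int_t^\infty\frac{|E(s)-E(t)|}{s^3}\,ds .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ode}, $E'=(y'+a)\eta'-y\eta''$. Since $y'=a+\eta'$, this is also the
derivative of the right side of \eqref{id1}. Next let
$\mu(t)=y(t)^{-1}\exp(-a\int_1^tds/y)$. Then
$$(\mu\eta')'=-\frac\mu y\,E',\qquad
\Big(\frac\mu y\Big)'=-\mu\,\frac{2y'+a}{y^2}.$$
Both $\mu\eta'$ and $\mu E/y$ tend to $0$ at infinity. Integrating the first
equation over $[t,\infty)$, and then integrating by parts, gives
$$\eta'(t)=\int_t^\infty\frac{\mu(s)}{\mu(t)}\,\frac{2y'(s)+a}{y(s)^2}\,
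\big(E(s)-E(t)\big)\,ds .$$
As $\mu(s)/\mu(t)\le y(t)/y(s)\le Ct/s$, we obtain \eqref{id2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Let $N(t)/t\to b>0$ and take $a=\sqrt b$. Then $E=o(t)$, so $\eta'\to0$ by
\eqref{id2}. Thus $y/t\to a$, and $w\to-\log a$ by \eqref{wy}.

Conversely, let $w\to-\log a$, so that $\eta=o(t)$. Since $\eta''=O(1/t)$, we
have for every $\varepsilon>0$
$$|\eta'(t)|\le\frac{|\eta(t+\varepsilon t)-\eta(t)|}{\varepsilon t}+C\varepsilon .$$
Hence $\eta'\to0$, and \eqref{id1} gives $E=o(t)$. That is, $N(t)/t\to a^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Let $N(t)=bt+O(t^{1-\beta})$ and $a=\sqrt b$. Then $E=O(t^{1-\beta})$, and
\eqref{id2} gives $\eta'=O(t^{-\beta})$. We claim that $\eta=O(t^{1-\beta})$.
For $\beta<1$ this follows by integration. For $\beta=1$ it follows from
\eqref{id1}, because $\eta'^2$ is integrable. Therefore
$ty'-y=t\eta'-\eta=O(t^{1-\beta})$, and \eqref{wy} gives the bound for $w_z$.

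Conversely, that bound and \eqref{wy} imply $(\log(t/y))'=O(t^{-1-\beta})$.
Hence $y/t=a+O(t^{-\beta})$ for some $a>0$, which means $\eta=O(t^{1-\beta})$.
Further, $t\eta'=\eta+(ty'-y)=O(t^{1-\beta})$. Now \eqref{id1} yields
$E=O(t^{1-\beta})$.
\end{proof}

Now let $\alpha<1$. Then $\Delta v=O(|z|^{-2\alpha})$, so Proposition
\ref{Prep}(ii) applies to $v$. In particular $v$ is H\"older continuous near $0$,
and
\begin{equation}\label{vz}
v_z(z)=h_z(z)+\frac1{4\pi}\iint_{K_\varrho}
\frac{k(\xi)e^{2v(\xi)}}{(z-\xi)\,|\xi|^{2\alpha}}\,d\sigma_\xi .
\end{equation}
As in \cite{KR1}, it follows that $v_z$ is continuous at $0$ for $\alpha<1/2$,
because $\Delta v\in L^p$ for some $p>2$. By scaling, $v_z=O(|z|^{1-2\alpha})$
for $1/2<\alpha<1$, and $v_z=O(t)$ for $\alpha=1/2$.

\begin{proof}[Proof of Theorem \ref{T2}(c)]
Here $\Delta v\in L^{4/3}$, so $v(\xi)-v(0)=O(|\xi|^{1/2})$. Replacing
$e^{2v(\xi)}$ by $e^{2v(0)}$ therefore changes \eqref{vz} by a bounded amount.
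The region $|\xi|<2|z|$ contributes $O(1)$ by scaling. For $|\xi|>2|z|$ we have
$(z-\xi)^{-1}=-\xi^{-1}+O(|z|/|\xi|^2)$, and the error term again contributes
$O(1)$. The integral of $|\xi|^{-2}$ over $|z|<|\xi|<2|z|$ and over
$\varrho<|\xi|<1$ is bounded. Thus
\[
v_z(z)=\frac{e^{2v(0)}}{4\pi}\iint_{|z|<|\xi|<1}
\frac{\kappa(\xi)}{\xi|\xi|}\,d\sigma_\xi+O(1).\qedhere
\]
\end{proof}

\subsection{Second derivatives}\label{S34}

Let $u\in C^2(\Ds)$. The assertions about mixed derivatives can be read off from
$$4v_{z\bar z}=-\kappa|z|^{-2\alpha}e^{2v},\qquad
4w_{z\bar z}=(-\kappa e^{2w}-1)\,|z|^{-2}t^{-2}.$$
Since $v$ and $w$ are real, it remains to treat $v_{zz}$ and $w_{zz}$. By
Proposition \ref{Pzz}, the principal value of
$\iint\kappa e^{2u}(\xi-z)^{-2}d\sigma_\xi$ over small disks about $z$ exists. As
$e^{2u}$ is positive and $C^1$, so do $B_\kappa(z)$ and $T_\kappa(z)$. By
\S\ref{S33}, $zu_z=O(1)$ in all cases. Hence
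$|e^{2u(\xi)}-e^{2u(z)}|\le Ce^{2u(z)}|\xi-z|/|z|$ on $K_{|z|/2}(z)$, and
\begin{equation}\label{loc}
\pv\iint_{K_{|z|/2}(z)}\frac{\kappa(\xi)e^{2u(\xi)}}{(\xi-z)^2}\,d\sigma_\xi
=e^{2u(z)}\big(B_\kappa(z)+O(1)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}(d)]
If $w_{zz}=O(|z|^{-2}t^{-2})$, then all second derivatives of $w$ obey this
bound, and integration along rays gives $w_z=O(|z|^{-1}t^{-2})$. So, by part (b),
each side of the equivalence implies both $w_z=O(|z|^{-1}t^{-2})$ and
$N(t)=bt+O(1)$. We may therefore assume these two estimates.

Apply Proposition \ref{Pzz} to $w$ on $K_{|z|/2}(z)$, where
$\Delta w=-\kappa e^{2u}-|z|^{-2}t^{-2}$. The boundary integral is
$O(|z|^{-2}t^{-2})$. So is the contribution of the term $|z|^{-2}t^{-2}$, because
its gradient is $O(|z|^{-3}t^{-2})$ and constants have principal value zero. By
\eqref{loc},
$$w_{zz}=\frac{e^{2w}}{4\pi|z|^2t^2}\,B_\kappa(z)+O(|z|^{-2}t^{-2}).$$
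This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(e)]
Apply Proposition \ref{Pzz} to $v$ on $\varepsilon<|\xi|<\varrho$, and let
$\varepsilon\to0$. Since $\xi v_\xi\to0$, the inner boundary integral tends to
zero. We obtain
\begin{equation}\label{vzz}
v_{zz}(z)=H(z)+\frac1{4\pi}\pv\iint_{K_\varrho}
\frac{\kappa(\xi)\,|\xi|^{-2\alpha}e^{2v(\xi)}}{(\xi-z)^2}\,d\sigma_\xi ,
\end{equation}
with $H$ holomorphic in $K_\varrho$. Outside $K_{|z|/2}(z)$ we have
$|\xi-z|\ge\max\{|z|/2,|\xi|/3\}$. So this part of the integral is
$O(|z|^{-2\alpha})$ if $0<\alpha<1$. If $\alpha<0$, it has a limit as $z\to0$, by
dominated convergence. In both cases the assertion follows from \eqref{loc}.

If $\alpha=0$, then $e^{2v}$ is $C^1$ near $0$. Replacing $e^{2v(\xi)}$ by
$e^{2v(z)}$ in \eqref{vzz} changes the integrand by $O(1/|\xi-z|)$, and so it
changes the integral by a function that is continuous at $0$. Hence
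$v_{zz}-e^{2v}T_\kappa/(4\pi)$ has a limit at $0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3} and Corollary \ref{Cor}}\label{S35}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1}, applied to a dilation of $u$, the function $w$ is bounded
near $0$. So \S\ref{S33} applies. Let $a=\sqrt{-\kappa(0)}$ and
$$e_\gamma(t)=t^{-2}e^{-\gamma t},\qquad d(t)=\max_{|z|=e^{-t}}|U-\av U| .$$
The oscillation of $ke^{2U}=ke^{2(U-\av U)}/y^2$ on the circle $|z|=e^{-s}$ is at
most $C(e_\gamma(s)+s^{-2}d(s))$ for $s\ge1$. For $\varepsilon>0$ let
$S_\varepsilon=\sup_{t\ge t_0}d(t)/(e_\gamma(t)+\varepsilon)$, which is finite.
By \eqref{osc} and \eqref{conv},
$$S_\varepsilon\le C_1+C_2\,t_0^{-2}S_\varepsilon ,$$
where $C_1$ is independent of $\varepsilon$, and $C_2$ is independent of
$\varepsilon$ and $t_0$. Fix $t_0$ with $C_2t_0^{-2}\le1/2$ and let
$\varepsilon\to0$. This gives $d=O(e_\gamma)$.

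Consequently $E'=\tilde k-a^2=O(e^{-\gamma t})$, and \eqref{id2} yields
$\eta'=O(e^{-\gamma t}/t)$. So there is $c\in\R$ with
$y=a(t+c)+O(e^{-\gamma t}/t)$. With $R=e^c$ we get
$$\varphi=U+\log\big(a(t+c)\big)=O(e_\gamma).$$
In the coordinate $\zeta=-\log z$, whose real part is $t$,
$$\Delta_\zeta\varphi=(t+c)^{-2}\big(a^{-2}k(e^{-\zeta})e^{2\varphi}-1\big)=O(e_\gamma).$$
The interior gradient estimate on disks of radius $1$ gives
$\nabla_\zeta\varphi=O(e_\gamma)$. On such disks $k(e^{-\zeta})-a^2$ has
$C^\gamma$ norm $O(e^{-\gamma t})$. Hence $\Delta_\zeta\varphi$ has $C^\gamma$
norm $O(e_\gamma)$, and Schauder's estimate \cite[Chapter 4]{GT} gives
$\nabla^2_\zeta\varphi=O(e_\gamma)$. In the variable $z$ these are the stated
bounds.

For sharpness, let $u=-\log|z|-\log t+\varphi$ with $\varphi=|z|^\gamma t^{-2}$.
Its curvature is
$$\kappa=-e^{-2\varphi}\Big(1+|z|^\gamma\big(\gamma^2+4\gamma t^{-1}+6t^{-2}\big)\Big).$$
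Near $0$ this is H\"older continuous with exponent $\gamma$, because
$\kappa+1=O(|z|^\gamma)$ and $\nabla\kappa=O(|z|^{\gamma-1})$. The expansion
determines $R$, and none of the three bounds holds with $o$ in place of $O$. A
dilation gives an example on all of $\D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
(a) Theorem \ref{T1} applies to $u=\log\lambda$. If $\alpha<1$, rays into the
origin have finite length. So $\alpha=1$, and the claim is Theorem \ref{T2}(a).

(b) The function $u+n\log|z|$ solves \eqref{pde} with the bounded curvature
$\kappa_0=\kappa/|z|^{2n}$. For $\kappa_0$ we have $N(t)=bt+O(1)$, and $b>0$.
After a rotation, the Weierstrass preparation theorem gives
$$|\kappa_0(x_1+ix_2)|\ge|\kappa(x_1+ix_2)|\ge C^{-1}\prod_{j=1}^{2n}|x_2-\lambda_j(x_1)|$$
near $0$, with certain complex numbers $\lambda_j(x_1)$. For small $r$,
$$\int_{-3r}^{3r}\log^+\frac1{|x_2-\lambda|}\,dx_2\le Cr\log\frac1r$$
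uniformly in $\lambda\in\C$. So $\kappa_0$ satisfies \eqref{logc}. Now apply
Theorem \ref{T1} and Theorem \ref{T2}(a),(b) with $\beta=1$, and integrate the
bound for $w_z$ along rays.
\end{proof}

\section{Appendix: Potential theory}

Let $t_0\ge1$ and $\varrho=e^{-t_0}$. Let $Q$ be continuous on $\Ds$ and
integrable over $K_\varrho$. Its potential
$$P(z)=\frac1{2\pi}\iint_{K_\varrho}\log|z-\xi|\,Q(\xi)\,d\sigma_\xi$$
is $C^1$ in $\C\setminus\{0\}$, and its circular means are
\begin{equation}\label{mean}
\av P(t)=\frac1{2\pi}\iint_{K_\varrho}\log\max\{e^{-t},|\xi|\}\,Q(\xi)\,d\sigma_\xi=o(t).
\end{equation}
Let $\osc(s)$ be the oscillation of $|\xi|^2Q(\xi)$ on $|\xi|=e^{-s}$, and put
$J(x)=e^{-|x|}(1+\log^+(1/|x|))$. For $s,t\ge1$ we have $t/s\le1+|t-s|$. Hence
for $0\le\gamma<1$ and $t\ge1$,
\begin{equation}\label{conv}
\int_\R J\,dx<\infty,\qquad
\int_1^\infty J(t-s)\,s^{-2}e^{-\gamma s}\,ds\le C_\gamma\,t^{-2}e^{-\gamma t}.
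\end{equation}

\begin{proposition}\label{Posc}
There is an absolute constant $C$ such that, for $|z|=e^{-t}\le\varrho$,
$$|P-\av P|+|z\,\partial_z(P-\av P)|\le C\int_{t_0}^\infty J(t-s)\osc(s)\,ds .$$
\end{proposition}

\begin{proof}
Let $q=\xi/z$ if $|\xi|<|z|$, and $q=z/\xi$ otherwise. By \eqref{mean}, the
functions $P-\av P$ and $2z\,\partial_z(P-\av P)$ are the integrals of
$Q\,d\sigma/(2\pi)$ against the kernels $\log|1-q|$ and $\pm q/(1-q)$. On the
circle $|\xi|=e^{-s}$, $s\ne t$, we have $|q|=e^{-|t-s|}$. There both kernels
have mean zero, and their absolute values have mean at most $CJ(t-s)$. Now use
$d\sigma=|\xi|^2\,ds\,d\theta$.
\end{proof}

\begin{proposition}\label{Prep}
Let $V\in C^1(\Ds)$, and let $Q=\Delta V$ be continuous. Assume one of the
following.
\begin{itemize}
\item[(i)] $Q\ge0$ and $V$ has order $0$.
\item[(ii)] $Q\in L^1(K_\varrho)$, $|z|^2Q=O(1)$ and $V=o(t)$.
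\end{itemize}
In case {\rm(i)}, $V$ is bounded above near $0$ and $Q\in L^1(K_\varrho)$. In
both cases $V=h+P$, where $h$ is harmonic in $K_\varrho$ and $C^1$ on its
closure. Moreover, for $t\ge t_0$,
\begin{equation}\label{osc}
|V-\av V|+|z\,\partial_z(V-\av V)|\le C'e^{-t}+C\int_{t_0}^\infty J(t-s)\osc(s)\,ds ,
\end{equation}
where $C$ is absolute and $C'$ depends on $V$ and $t_0$.
\end{proposition}

\begin{proof}
In case (i), $M_V(e^{-t})$ is convex in $t$ and is $o(t)$, so it is
nonincreasing. Thus $V$ is bounded above near $0$ and extends subharmonically to
$\D$. Its Riesz mass at $0$ is a multiple of $\lim M_V(r)/\log r=0$. The
representation is then the Riesz decomposition; see \cite{Ran} and
\cite[\S2.2, \S4]{KR1}.

In case (ii), $P=o(t)$ by \eqref{mean} and Proposition \ref{Posc}. So the
harmonic function $V-P$ is $o(t)$, and its singularity at $0$ is removable.

In both cases $V$ and $P$ are $C^1$ near $|z|=\varrho$, so
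$|h-h(0)|+|zh_z|\le C'|z|$ on $\overline{K_\varrho}$. Together with Proposition
\ref{Posc}, this gives \eqref{osc}.
\end{proof}

\begin{proposition}\label{Pzz}
Let $G$ be a disk or an annulus, let $\psi$ be $C^2$ near $\overline G$, and let
$z\in G$. Then the principal value below exists, and
$$\psi_{zz}(z)=\frac1{2\pi i}\int_{\partial G}\frac{\psi_\xi(\xi)}{(\xi-z)^2}\,d\xi
-\frac1{4\pi}\pv\iint_G\frac{\Delta\psi(\xi)}{(\xi-z)^2}\,d\sigma_\xi .$$
\end{proposition}

\begin{proof}
Apply Stokes' theorem to $\psi_\xi(\xi)(\xi-z)^{-2}d\xi$ on
$G\setminus\overline{K_\varepsilon(z)}$. By the first-order Taylor expansion of
$\psi_\xi$ at $z$, the integral over $\partial K_\varepsilon(z)$ tends to
$2\pi i\,\psi_{zz}(z)$.
\end{proof}

\end{document}
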